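\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=27mm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Br}{\mathcal{B}_{\varphi}}
\newcommand{\lc}{\preceq_{\mathrm{c}}}
\newcommand{\MT}{\mathsf{MT}}
\newcommand{\Cpl}{\mathsf{Cpl}}
\newcommand{\sbm}{\mathrm{SBM}}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\MCov}{MCov}
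\DeclareMathOperator{\bary}{bary}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Dupire's theorem in arbitrary dimension\\ and its sharp time regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A peacock is a family of probability measures which increases in convex order. On the real line, Dupire's formula turns a regular peacock into a martingale diffusion with these marginals. On $\Rd$, G.\ Pammer, B.\,A.\ Robinson and W.\ Schachermayer obtained such a diffusion after a Gaussian regularization of the marginals.

We show that neither regularization nor ellipticity is needed. Every weakly continuous peacock on $\Rd$ with positive densities and a locally integrable time derivative is the marginal flow of a martingale diffusion. Under additional integrability we bound the volatility and give a formula for it in terms of stretched Brownian motion. The time regularity is sharp on the H\"older scale: for $d\ge2$ there is a peacock with positive densities, smooth in space and H\"older continuous in time of every order less than one, which is not the marginal flow of any continuous martingale. The main tool is a version of Strassen's theorem in which the segments joining initial and terminal points do not focus.

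\medskip
\noindent\textit{MSC 2020 subject classifications:} Primary 60G44, 60J60; secondary 49Q22, 91G20.

\medskip
\noindent\textit{Keywords and phrases:} peacock, local volatility, martingale transport, stretched Brownian motion, Fokker--Planck equation
\end{abstract}

\section{Introduction}

Let $(\mu_t)_{0\le t\le1}$ be a \textit{peacock} on $\Rd$, i.e., a family of probability measures with finite first moments such that $\mu_s\lc\mu_t$ in convex order for $s\le t$. There is always a martingale with these marginals \cite{HR13}, but it may have jumps. We ask when it can be chosen to be a diffusion.

\begin{definition}
A Borel function $\sigma$ on $[0,1]\times\Rd$, with values in the positive semidefinite $d\times d$ matrices, is a \textit{local volatility} for $(\mu_t)$ if the equation
\begin{equation}\label{sde}
dM_t=\sigma(t,M_t)\,dB_t,\qquad 0\le t\le1,
\end{equation}
has a weak solution which is a martingale and satisfies $\Law(M_t)=\mu_t$ for every $t$.
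\end{definition}

If only two marginals $\mu\lc\nu$ with finite second moments are prescribed, a canonical continuous martingale between them is available. It is the \textit{stretched Brownian motion} of \cite{BVBHK20}. Its joint law $\pi^{\sbm}$ at times $0$ and $1$ is the unique maximizer \cite[Theorem 2.2]{BVBHK20} of
\begin{equation}\label{primal}
P(\mu,\nu)\coloneqq\sup_{\pi\in\MT(\mu,\nu)}\int\MCov(\pi_x,\gamma)\,\mu(dx).
\end{equation}
Here $\MT(\mu,\nu)$ is the set of martingale transports, $\gamma$ is the standard Gaussian measure, and $\MCov$ is the maximal covariance. W.\ Schachermayer and B.\ Tschiderer \cite{ST24} proved that $\pi^{\sbm}$ splits into Bass martingales along the irreducible convex paving of \cite{DMT19}.

This paving also shows why a continuum of marginals is hard to treat. Between two nearby times, every martingale may be confined to an uncountable family of lower-dimensional cells, and the cells may change from one instant to the next. The volatility is then forced to be degenerate, even if the densities are smooth and positive.

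\subsection{The one-dimensional case}

Let $d=1$, let $\mu_t$ have density $\rho_t$, and put $C(t,x)\coloneqq\int(y-x)^+\mu_t(dy)$. Integrating the Fokker--Planck equation of \eqref{sde} twice gives Dupire's formula \cite{Dup94}
\begin{equation}\label{dupire}
\sigma^2(t,x)=\frac{2\,\partial_tC(t,x)}{\rho_t(x)}.
\end{equation}
The right-hand side is nonnegative because $(\mu_t)$ is a peacock. If one only asks for continuous paths, no derivative is needed. By a theorem of G.\ Lowther \cite{Low08}, every weakly continuous peacock on $\R$ with convex supports is the marginal flow of a continuous martingale.

For $d\ge2$ the Fokker--Planck equation reads
\begin{equation}\label{fp}
\partial_t\mu_t=\frac12\sum_{i,j=1}^d\partial_i\partial_j\Sigma_{ij},
\end{equation}
with $\Sigma=\sigma^2(t,x)\,\mu_t(dx)\,dt$. It no longer determines $\Sigma$. We need a solution which is both positive semidefinite and absolutely continuous with respect to $\mu_t(dx)\,dt$.

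\subsection{The main theorem: arbitrary dimension}

We write $C_t$ for the closed convex hull of the support of $\mu_t$.

\begin{theorem}[\textsc{Existence}]\label{main}
Let $(\mu_t)_{0\le t\le1}$ be a weakly continuous peacock on $\Rd$ with the following properties:
\begin{enumerate}[label=\textnormal{(\Alph*)}]
\item\label{A} For a.e.\ $t$, every Borel subset of $C_t$ which is $\mu_t$-null is Lebesgue-null.
\item\label{B} There is $g\in L^1_{\mathrm{loc}}((0,1)\times\Rd)$ such that one of the inequalities $\partial_t\mu_t\ge-g$ and $\partial_t\mu_t\le g$ holds on $(0,1)\times\Rd$ in the sense of distributions.
\end{enumerate}
Then $(\mu_t)$ has a local volatility.
\end{theorem}

The theorem assumes no irreducibility, no regularity in space, and no moments beyond the first. Since \ref{B} is one-sided, the marginals may have singular parts, such as mass absorbed at the boundary of a convex set. Some condition like \ref{A} is needed already for $d=1$, because a continuous path cannot cross a gap in the supports. The simplest special case is the following.

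\begin{corollary}
Let $(\mu_t)_{0\le t\le1}\subseteq\PP_1(\Rd)$ be weakly continuous. Suppose that, for $0<t<1$, there are densities $\rho_t(x)>0$ which are continuously differentiable in $(t,x)$. Then $(\mu_t)$ has a local volatility if and only if it increases in convex order.
\end{corollary}

In view of Lowther's theorem one might expect \ref{B} to be an artefact of the proof. It is not.

\begin{theorem}[\textsc{Sharpness}]\label{sharp}
Let $d\ge2$. There is a peacock on $\Rd$ with strictly positive densities $\rho_t\in C^\infty(\Rd)$ and finite moments of all orders, such that
\begin{equation}\label{holder}
\|\rho_t-\rho_s\|_{C^j(\Rd)}\le c_{j,\theta}\,|t-s|^\theta\qquad\text{for all }j\ge0,\ 0<\theta<1,\ s,t\in[0,1],
\end{equation}
but no continuous martingale has these marginals.
\end{theorem}

With $\theta=1$ and $j=0$ in \eqref{holder}, Theorem \ref{main} would apply. We next estimate the volatility. We write $|\sigma|^2=\tr\sigma^2$.

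\begin{theorem}[\textsc{Bounds}]\label{bounds}
Let $\mu_t(dx)=\rho_t(x)\,dx$ be a weakly continuous peacock satisfying \ref{A}, with $\partial_t\rho\in L^1_{\mathrm{loc}}((0,1)\times\Rd)$. It has a local volatility $\sigma$ with the following properties:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $C_1$ has diameter $D<+\infty$ and $1\le r\le+\infty$, then, with norms taken on $(0,1)\times\Rd$,
\[
\big\||\sigma|^2\rho\big\|_{L^r}\le2^{d(1-1/r)}D^2\,\|\partial_t\rho\|_{L^r}.
\]
\item If $|\partial_t\rho_t(x)|\le\Lambda(1+|x|)^{-k}$ for some $k>2d$, then $|\sigma|^2\rho\le2^{d+4}\frac{k}{k-2d}\Lambda$ almost everywhere.
\end{enumerate}
\end{theorem}

Thus $\sigma$ is locally bounded in case (ii) if $\rho$ is continuous and positive. Part (i) applies to the linear interpolation of two densities $p\lc q$ which live on a convex body of diameter $D$ and are at least $c>0$ there. They are joined by a martingale diffusion with $|\sigma|^2\le2^dD^2\|q-p\|_\infty/c$.

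\smallskip

To state the analogue of \eqref{dupire}, we write $x_s\coloneqq(1-s)x+sy$ for $x,y\in\Rd$ and $s\in[0,1]$.

\begin{definition}
The \textit{chord measure} of a martingale transport $\pi$ is the matrix-valued measure $\Sigma[\pi]$ on $\Rd$ given by
\begin{equation}\label{chord}
\int b\,d\Sigma[\pi]\coloneqq\int\!\!\int_0^12(1-s)\,b(x_s)\,(y-x)(y-x)^{\top}\,ds\,\pi(dx,dy),\qquad b\in C_c(\Rd).
\end{equation}
\end{definition}

\begin{theorem}[\textsc{Dupire's formula on $\Rd$}]\label{formula}
Let $(\mu_t)\subseteq\PP_2(\Rd)$ be a weakly continuous peacock satisfying \ref{A}, with densities $\rho_t$ for $0<t<1$. Suppose that $(1+|x|^2)\,\partial_t\rho$ is integrable on $[\delta,1-\delta]\times\Rd$, for every $\delta>0$. Then $(\partial_t\rho_t)^-\lc(\partial_t\rho_t)^+$ for a.e.\ $t$. If $\pi^t$ is the stretched Brownian motion between these two measures, then $\Sigma[\pi^t]$ is absolutely continuous and
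\begin{equation}\label{dupired}
\sigma^2(t,x)\coloneqq\frac{1}{\rho_t(x)}\,\frac{d\Sigma[\pi^t]}{dx}(x),\qquad\text{with }0/0\coloneqq0,
\end{equation}
defines a local volatility. For $d=1$, this is \eqref{dupire}.
\end{theorem}

The three positive results rest on the following refinement of Strassen's theorem \cite{Str65}.

\begin{theorem}[\textsc{Non-focusing transports}]\label{key}
Let $\mu,\nu\in\PP_1(\Rd)$ with $\mu\lc\nu$.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item There is $\pi\in\MT(\mu,\nu)$ such that, for all $0<s<1$ and all Borel functions $b\ge0$,
\begin{alignat}{2}
\int\frac{b(x_s)}{p(x)}\,\pi(dx,dy)&\le\frac1{(1-s)^d}\int b(z)\,dz\qquad&&\text{if $\mu$ has a density $p$},\label{fw}\\
\int\frac{b(x_s)}{q(y)}\,\pi(dx,dy)&\le\frac1{s^d}\int b(z)\,dz\qquad&&\text{if $\nu$ has a density $q$}.\label{bw}
\end{alignat}
\item If $\mu,\nu\in\PP_2(\Rd)$ and $\mu$ has a density $p$, then $\pi^{\sbm}$ satisfies \eqref{fw}.
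\end{enumerate}
\end{theorem}

The factor $(1-s)^{-d}$ is the compression of volume which occurs when all chords run towards one point. Inequality \eqref{fw} says that nothing worse happens, although each $x$ sends out many chords. An arbitrary martingale transport can behave much worse, see Example \ref{nikodym}.

\subsection{An outline of the proof of Theorem \ref{main}}

By Taylor's formula, the chord measure of any $\pi\in\MT(\mu,\nu)$ solves $\frac12\sum\partial_i\partial_j\Sigma_{ij}=\nu-\mu$. We divide $[0,1]$ into short intervals. On each of them we apply this identity to the negative and the positive part of the increment of $\mu_t$, so that the mass which does not have to move is left out. In the limit we obtain a positive semidefinite measure $\Sigma$ solving \eqref{fp}.

With the transports of Theorem \ref{key}, the uniform integrability provided by \ref{B} passes from one end of the chords to their interior points. Hence $\Sigma$ has a Lebesgue density. By \ref{A} it has a density with respect to $\mu_t(dx)\,dt$, and the superposition principle yields the diffusion. No particle of this diffusion has to run along an entire chord. The mass already lying on the chord passes the motion on.

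For Theorem \ref{key} we do not argue cell by cell, since single cells of the paving may be Lebesgue-null. We keep the marginals fixed and replace the martingale constraint by a penalty. With an entropic objective, the optimizer has a density of the form $\exp(\alpha(x)+\beta(y)+\langle h(x),y\rangle)$, and $h$ turns out to be monotone. Suppose that two chords $(x,y)$ and $(x',y')$ pass through the same point at the same parameter $s$. Then $x-x'$ and $y-y'$ point in opposite directions, so exchanging $y$ and $y'$ does not decrease the product of the two densities. Lemma \ref{diag} converts this observation into \eqref{fw} and \eqref{bw}. Both inequalities survive when the penalty becomes infinite.

\subsection{Literature}

The problem of mimicking a peacock goes back to H.\,G.\ Kellerer \cite{Kel72}, who constructed a Markov martingale for $d=1$. We refer to \cite{BPS22} for the one-dimensional theory. For $d\ge2$, the closest earlier result known to us is due to G.\ Pammer, B.\,A.\ Robinson and W.\ Schachermayer \cite{PRS25}. After a Gaussian regularization they obtain a strongly Markovian martingale diffusion, and they show by examples that some regularity is necessary. Theorem \ref{main} leaves the marginals unchanged and allows arbitrary degeneracy. On the other hand, we do not prove uniqueness in law for \eqref{sde}, nor the strong Markov property of the solution.

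The mimicking theorem of I.\ Gy\"ongy \cite{Gyo86} starts from an It\^o process with the given marginals. The variational problems in \cite{HT19,GLW19,BBV26} optimize over solutions of \eqref{fp} with prescribed end points. Our question is whether a solution exists when the whole flow is prescribed. For the relation between stretched Brownian motion and Bass martingales we refer to \cite{BVBST23,ST24,BHP26}. We use only the definition \eqref{primal} and the uniqueness of its maximizer.

P.-L.\ Lions \cite{Lio98} showed that the functionals which are nonnegative on convex functions are double divergences of positive semidefinite matrix-valued \textit{measures}. The connection with martingale couplings appears in \cite{CLR08}, and measures of the form \eqref{chord} are used in \cite{BB24}. Chord measures are a second-order counterpart of the transport density of Monge's problem. For the latter, $L^r$ estimates were proved by L.\ De Pascale and A.\ Pratelli \cite{DPP02}. The idea of deriving them by estimating the interpolants from both ends is taken from F.\ Santambrogio \cite{San09}. For Brenier maps, \eqref{fw} and \eqref{bw} follow from the Jacobian inequality of R.\,J.\ McCann \cite{McC97}, and related estimates along the faces of a convex function are in \cite{CD10}. That Nikodym sets are an obstacle in martingale transport was pointed out in \cite{GKL19}.

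Entropic martingale transport was introduced by P.\ Henry-Labord\`ere \cite{HL19}; see also \cite{NW24}. Relaxations of the martingale constraint by a barycentric penalty are studied in \cite{BPRS25}.

\subsection{Definitions and notation}

\begin{itemize}
\item $\PP_m(\Rd)$ is the set of probability measures with finite $m$-th moment. We write $\mu\lc\nu$ if $\int\varphi\,d\mu\le\int\varphi\,d\nu$ for all convex $\varphi\colon\Rd\to\R$. By monotone convergence it suffices to test Lipschitz convex functions.
\item $\Cpl(\mu,\nu)$ is the weakly compact set of couplings $\pi(dx,dy)=\pi_x(dy)\,\mu(dx)$. The subset $\MT(\mu,\nu)$ is defined by $\bary(\pi_x)\coloneqq\int y\,\pi_x(dy)=x$ for $\mu$-a.e.\ $x$. We denote by $\MCov(\mu,\nu)$ the maximum of $\int\langle x,y\rangle\,d\pi$ over $\Cpl(\mu,\nu)$.
\item These notions and $\pi^{\sbm}$ extend by scaling to finite measures of equal mass, including the zero measure. Inequalities \eqref{fw} and \eqref{bw} are invariant under this scaling.
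\item $\BB_R$ is the closed ball of radius $R$ around the origin, and $A:A'\coloneqq\tr(AA')$ for symmetric matrices.
\item For $\varphi\in C^1(\Rd)$ we put $\Br(x,y)\coloneqq\varphi(y)-\varphi(x)-\langle\nabla\varphi(x),y-x\rangle$.
\item A \textit{weight} is a nonnegative function $\varphi\in C^2(\Rd)$ with $\nabla^2\varphi(x)\ge(1+|x|)^{-2}\,\mathrm{Id}$ and $\varphi(x)/|x|\to+\infty$ as $|x|\to\infty$.
\end{itemize}

\section{Chord measures and the Fokker--Planck equation}

\begin{lemma}\label{taylor}
Let $\pi\in\MT(\mu,\nu)$. Then $\Sigma[\pi]$ is locally finite, positive semidefinite, and carried by the closed convex hull of the support of $\nu$. If $\varphi\in C_c^2(\Rd)$, or if $\varphi$ is a $\nu$-integrable weight, then
\begin{equation}\label{tay}
\frac12\int\nabla^2\varphi:d\Sigma[\pi]=\int\Br\,d\pi=\int\varphi\,d(\nu-\mu).
\end{equation}
\end{lemma}

\begin{proof}
A chord meets $\BB_L$ in a segment of length at most $2L$, so $\tr\Sigma[\pi](\BB_L)\le4L\int|y-x|\,d\pi$. Both ends of $\pi$-a.e.\ chord lie in the closed convex hull of the support of $\nu$. The first equality in \eqref{tay} is Taylor's formula. The second follows from $\int\Br(x,y)\,\pi_x(dy)=\int\varphi\,d\pi_x-\varphi(x)$. Fubini's theorem applies, because the integrands are integrable in the first case and nonnegative in the second.
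\end{proof}

The next lemma lets us neglect chords with a distant end point.

\begin{lemma}\label{long}
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For every $\nu\in\PP_1(\Rd)$ there is a $\nu$-integrable weight.
\item Let $\varphi$ be a weight and $L>0$. For large $R$ there are numbers $\varepsilon_R$, tending to zero as $R\to\infty$, such that
\[
\int_0^12(1-s)|y-x|^2\,\mathbf 1_{\BB_L}(x_s)\,ds\le\varepsilon_R\,\Br(x,y)\qquad\text{whenever }\max(|x|,|y|)\ge R.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $R_j\ge j$ with $\sum_{j\ge1}\int(|x|-R_j)^+d\nu<+\infty$. Let $\psi\in C^2(\R)$ be convex, with $\psi=0$ on $(-\infty,0]$ and $\psi'=1$ on $[1,+\infty)$. Then
\[
\varphi(x)\coloneqq|x|-\log(1+|x|)+\sum_{j\ge1}\psi(|x|-R_j)
\]
is as required, since the Hessian of $|x|-\log(1+|x|)$ has eigenvalues $(1+|x|)^{-2}$ and $(1+|x|)^{-1}$.

(ii) We may assume that the chord meets $\BB_L$. Let $z$ be its first point in $\BB_L$. If $x_s\in\BB_L$, then $(1-s)|y-x|=|y-x_s|\le|y-z|$. So the left-hand side is at most $4L|y-z|$. For $R>L$ put
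\[
c_R\coloneqq\inf\Big\{\frac{\varphi(w)-\varphi(z')}{|w-z'|}-|\nabla\varphi(z')|\colon\ |z'|\le L,\ |w|\ge R\Big\},
\]
which tends to $+\infty$. All three terms on the right-hand side of
\[
\Br(x,y)=\Br(x,z)+\Br(z,y)+\langle\nabla\varphi(z)-\nabla\varphi(x),y-z\rangle
\]
are nonnegative. If $|y|\ge R$, the second one is at least $c_R|y-z|$. If $|x|\ge R$, then $y-z=|y-z|\,e$ with $e=(z-x)/|z-x|$. Convexity gives $-\langle\nabla\varphi(x),e\rangle\ge(\varphi(x)-\varphi(z))/|x-z|$, so the third term is at least $c_R|y-z|$. Take $\varepsilon_R\coloneqq4L/c_R$.
\end{proof}

We use the superposition principle of A.\ Figalli \cite{Fig08} and D.\ Trevisan \cite{Tre16} in the form of \cite[Theorem 1.1]{BRS21}. Let $(\mu_t)_{0\le t\le1}$ be a weakly continuous family of probability measures, and let $a(t,x)$ be Borel and positive semidefinite with
\[
\int_0^1\!\!\int\frac{\tr a(t,x)}{(1+|x|)^2}\,\mu_t(dx)\,dt<+\infty .
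\]
If \eqref{fp} holds in distributions on $(0,1)\times\Rd$ for $\Sigma=a\,\mu_t(dx)\,dt$, then the martingale problem for the operator $\frac12a:\nabla^2$ on $C_c^\infty(\Rd)$ has a solution on $C([0,1];\Rd)$ with marginals $\mu_t$.

\begin{lemma}\label{super}
Let $(\mu_t)$ be a weakly continuous peacock, and let $\Sigma=a\,\mu_t(dx)\,dt$ be a positive semidefinite solution of \eqref{fp}. If $\int\nabla^2\varphi:d\Sigma<+\infty$ for some $\mu_0$-integrable weight $\varphi$, then $a^{1/2}$ is a local volatility.
\end{lemma}

\begin{proof}
The superposition principle applies by the lower bound on $\nabla^2\varphi$. The resulting process $M$ is a continuous local martingale with $d\langle M\rangle_t=a(t,M_t)\,dt$. On an extension of the probability space it solves \eqref{sde} with $\sigma=a^{1/2}$. For $T_j\coloneqq\inf\{t\colon|M_t|\ge j\}$, It\^o's formula gives
\[
\E[\varphi(M_{t\wedge T_j})]\le\int\varphi\,d\mu_0+\frac12\int\nabla^2\varphi:d\Sigma .
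\]
As $\varphi$ is superlinear, $(M_{t\wedge T_j})_{j\ge1}$ is uniformly integrable. Hence $M$ is a martingale.
\end{proof}

\section{The construction of non-focusing transports}

In this section we prove part (1) of Theorem \ref{key}. Fix $\mu\lc\nu$ in $\PP_1(\Rd)$. Let $\Phi(w)\coloneqq\sqrt{1+|w|^2}-1$, and define the \textit{defect} of a coupling by
\[
\DD(\pi)\coloneqq\int\Phi\big(x-\bary(\pi_x)\big)\,\mu(dx),\qquad\pi\in\Cpl(\mu,\nu).
\]
It vanishes exactly on $\MT(\mu,\nu)$. Note that \eqref{fw} and \eqref{bw} make sense for arbitrary couplings.

\begin{lemma}\label{defect}
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\DD$ is weakly lower semicontinuous on $\Cpl(\mu,\nu)$.
\item For $\pi,\pi'\in\Cpl(\mu,\nu)$,
\[
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0+}\DD\big((1-\varepsilon)\pi+\varepsilon\pi'\big)=-\int\big\langle\nabla\Phi(x-\bary(\pi_x)),y\big\rangle\,d(\pi'-\pi).
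\]
\item It suffices to check \eqref{fw} and \eqref{bw} for $0\le b\in C_c(\Rd)$. Each of them is preserved under weak limits in $\Cpl(\mu,\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be bounded and Borel, and let $c$ be continuous with at most linear growth. Since the marginals are fixed, Lusin's theorem and uniform integrability show that $\pi\mapsto\int w(x)c(x,y)\,d\pi$ is weakly continuous on $\Cpl(\mu,\nu)$. The same holds with $w(y)$ in place of $w(x)$.

Let $\Phi^*$ be the convex conjugate of $\Phi$. Then $\DD(\pi)$ is the supremum of $\int\langle h(x),x-y\rangle\,d\pi-\int\Phi^*(h)\,d\mu$ over all Borel maps $h\colon\Rd\to\BB_1$, which gives (i). Assertion (ii) follows by dominated convergence, as $|\nabla\Phi|\le1$. The first claim of (iii) is the regularity of locally finite Borel measures. For the second, take $w=\min(1/p,N)$ or $w=\min(1/q,N)$, pass to the weak limit, and let $N\to\infty$.
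\end{proof}

The following elementary inequality takes the place of a Jacobian estimate.

\begin{lemma}\label{diag}
Let $m$ be a probability measure on $\Rd$, and let $K\colon\Rd\times\Rd\to[0,+\infty)$ be Borel. Suppose that, for all $u$ and $u'$,
\[
\int K(u,v)\,m(dv)\le1\qquad\text{and}\qquad K(u,u)K(u',u')\le K(u,u')K(u',u).
\]
Then $\int K(u,u)\,m(du)\le1$.
\end{lemma}

\begin{proof}
Write $k(u)\coloneqq K(u,u)$. By the second assumption,
\[
2k(u)k(v)\le2\sqrt{k(u)K(u,v)\cdot k(v)K(v,u)}\le k(u)K(u,v)+k(v)K(v,u).
\]
Integrate over $\{k\le N\}\times\{k\le N\}$ and use the first assumption. For $S\coloneqq\int_{\{k\le N\}}k\,dm<+\infty$ we get $2S^2\le2S$, so that $S\le1$. Now let $N\to\infty$.
\end{proof}

Let $H(\pi)$ denote the relative entropy of $\pi$ with respect to $\mu\otimes\nu$. We need the structure theorem of entropic optimal transport, see \cite{RT93} and \cite[Theorem 4.2]{Nut22}. It states that, for a Borel function $c\ge0$ in $L^1(\mu\otimes\nu)$, the functional $\int c\,d\pi+H(\pi)$ has a unique minimizer over $\Cpl(\mu,\nu)$. Its density with respect to $\mu\otimes\nu$ is $\exp(\alpha(x)+\beta(y)-c(x,y))$, with real-valued Borel functions $\alpha$ and $\beta$.

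\begin{proposition}\label{entropic}
For $n\ge1$, the functional $H+n\DD$ has a minimizer over $\Cpl(\mu,\nu)$. It satisfies \eqref{fw} and \eqref{bw}.
\end{proposition}

\begin{proof}
The functional is lower semicontinuous on a compact set and finite at $\mu\otimes\nu$. So there is a minimizer $\pi$. Put
\begin{equation}\label{hdef}
h(x)\coloneqq n\nabla\Phi\big(x-\bary(\pi_x)\big).
\end{equation}

\textit{Step 1: the form of $\pi$.} We compare $\pi$ with $(1-\varepsilon)\pi+\varepsilon\pi'$. The convexity of $H$ and Lemma \ref{defect}(ii) give
\[
H(\pi')-H(\pi)-\int\langle h(x),y\rangle\,d(\pi'-\pi)\ge0,\qquad\pi'\in\Cpl(\mu,\nu).
\]
Thus $\pi$ solves the entropic problem for the cost $n|y|-\langle h(x),y\rangle\ge0$. After absorbing $n|y|$ into $\beta$, its density is
\[
k(x,y)=\exp\big(\alpha(x)+\beta(y)+\langle h(x),y\rangle\big).
\]
Choose a Borel set $E_0$ with $\mu(E_0)=1$ such that, for all $x\in E_0$, the measure $\pi_x=k(x,\cdot)\,\nu$ belongs to $\PP_1(\Rd)$ and \eqref{hdef} holds. Choose a Borel set $E_1$ with $\nu(E_1)=1$ such that $\int k(x,y)\,\mu(dx)=1$ for all $y\in E_1$. We redefine $k$ to be zero outside $E_0\times E_1$.

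\smallskip
\textit{Step 2: $h$ is monotone on $E_0$.} For $x,x'\in E_0$ we have
\[
\big\langle h(x)-h(x'),\bary(\pi_x)-\bary(\pi_{x'})\big\rangle=\int_{E_1}\big(k(x,y)-k(x',y)\big)\log\frac{k(x,y)}{k(x',y)}\,\nu(dy)\ge0.
\]
By \eqref{hdef} and the convexity of $\Phi$,
\[
\big\langle h(x)-h(x'),(x-\bary(\pi_x))-(x'-\bary(\pi_{x'}))\big\rangle\ge0.
\]
Adding these inequalities yields $\langle h(x)-h(x'),x-x'\rangle\ge0$.

\smallskip
\textit{Step 3: crossing chords.} Let $0<s<1$. We claim that
\begin{equation}\label{cross}
(1-s)x+sy=(1-s)x'+sy'\quad\Longrightarrow\quad k(x,y)k(x',y')\le k(x,y')k(x',y).
\end{equation}
We may assume that $k(x,y)k(x',y')>0$, i.e., $x,x'\in E_0$ and $y,y'\in E_1$. Then, by Step 2,
\[
\log\frac{k(x,y)k(x',y')}{k(x,y')k(x',y)}=\langle h(x)-h(x'),y-y'\rangle=-\frac{1-s}{s}\langle h(x)-h(x'),x-x'\rangle\le0.
\]

\textit{Step 4: the two inequalities.} Suppose that $\mu$ has a density $p$. For fixed $y$ we substitute $z=x_s$ and obtain
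\[
\int\frac{b(x_s)}{p(x)}\,d\pi\le\iint b(x_s)k(x,y)\,dx\,\nu(dy)=\frac1{(1-s)^d}\int b(z)\int k\Big(\frac{z-sy}{1-s},y\Big)\,\nu(dy)\,dz.
\]
For fixed $z$, the function $K(u,v)\coloneqq k\big(\frac{z-su}{1-s},v\big)$ satisfies the assumptions of Lemma \ref{diag} with $m=\nu$, by Step 1 and \eqref{cross}. So the inner integral is at most one, which proves \eqref{fw}.

If $\nu$ has a density $q$, we substitute $z=x_s$ for fixed $x$ instead. Lemma \ref{diag} with $m=\mu$ and $K(u,v)\coloneqq k\big(v,\frac{z-(1-s)u}{s}\big)$ then gives \eqref{bw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}, part (1)]
Let $\pi^n$ be the minimizer from Proposition \ref{entropic}. By compactness and Lemma \ref{defect}, it is enough to show that $\DD(\pi^n)\to0$.

By Strassen's theorem there is a pair $(X,Y)$ with law $\pi^0\in\MT(\mu,\nu)$. Let $(A_j)$ be a finite Borel partition of $\Rd$ into sets of positive $\nu$-measure. Let $\bar Y$ be the conditional expectation of $Y$ given the set $A_j$ which contains it. The kernel
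\[
\pi'_x\coloneqq\sum_j\pi^0_x(A_j)\,\nu(\,\cdot\,|A_j)
\]
defines $\pi'\in\Cpl(\mu,\nu)$ with a bounded density, so that $H(\pi')<+\infty$. Since $X-\bary(\pi'_X)=\E[Y-\bar Y|X]$ and $\Phi\le|\cdot|$, we have $\DD(\pi')\le\E|Y-\bar Y|$. By optimality,
\[
\DD(\pi^n)\le\tfrac1nH(\pi')+\E|Y-\bar Y|.
\]
The last term is arbitrarily small for a suitable partition.
\end{proof}

\section{The case of stretched Brownian motion}

We now add the same penalty to the problem \eqref{primal}. This approximates $\pi^{\sbm}$, on all cells of the paving at once, by a coupling given by two convex functions.

\begin{proof}[Proof of Theorem \ref{key}, part (2)]
Let $\mathcal T$ be the set of laws of triples $(X,G,Y)$ with $(X,G)\sim\mu\otimes\gamma$ and $Y\sim\nu$. It is convex and weakly compact, and $\E\langle G,Y\rangle$ is continuous on it. If $\Law(X,Y)=\pi$ is prescribed, the maximum of $\E\langle G,Y\rangle$ is $\int\MCov(\pi_x,\gamma)\,\mu(dx)$.

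Let $(X,G,Y_n)$ maximize $\E\langle G,Y\rangle-n\DD(\Law(X,Y))$ over $\mathcal T$, and put $\pi^n\coloneqq\Law(X,Y_n)$. The maximum is at least $P(\mu,\nu)$. Therefore
\[
\E\langle G,Y_n\rangle\ge P(\mu,\nu)\qquad\text{and}\qquad n\DD(\pi^n)\le\MCov(\gamma,\nu)-P(\mu,\nu).
\]
So every limit point of $(\pi^n)$ is a martingale transport which maximizes \eqref{primal}, and hence equals $\pi^{\sbm}$. By Lemma \ref{defect}(iii) it remains to prove \eqref{fw} for $\pi^n$ and $0\le b\in C_c(\Rd)$.

Define $h$ by \eqref{hdef} with $\pi=\pi^n$. By Lemma \ref{defect}(ii), our triple maximizes $\E\langle G+h(X),Y\rangle$ over $\mathcal T$. By gluing, every coupling of $\Law(G+h(X))$ and $\nu$ comes from an element of $\mathcal T$. The law of $G+h(X)$ has a positive density, so Brenier's theorem gives a finite convex function $v$ with
\[
Y_n=\nabla v\big(G+h(X)\big).
\]
In particular, $\bary(\pi^n_x)=\int\nabla v(z+h(x))\,\gamma(dz)$ for all $x$ in a set $E_0$ of full $\mu$-measure.

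As $x$ ranges over $E_0$, the pairs $(h(x),\bary(\pi^n_x))$ form a cyclically monotone set. This follows by integrating the corresponding inequalities for $\nabla v(z+\cdot)$ over $z$. By \eqref{hdef}, the pairs $(h(x),x-\bary(\pi^n_x))$ form a cyclically monotone set too. Adding the inequalities, we see that so do the pairs $(h(x),x)$. By \cite[Theorem 24.8]{Roc70} there is a closed proper convex function $\psi$ with $h(x)\in\partial\psi(x)$ on $E_0$. Since $\mu$ has a density, $\mu$-a.e.\ $x$ is an interior point of the domain of $\psi$ at which $h(x)=\nabla\psi(x)$.

Choose smooth, strictly convex functions $\psi_j$ and $v_j$ on $\Rd$ which converge pointwise to $\psi$ and $v$ on the interiors of their domains. For $z\in\Rd$ consider the map
\[
T_{j,z}(x)\coloneqq(1-s)x+s\nabla v_j\big(z+\nabla\psi_j(x)\big).
\]
It is injective, because $\langle T_{j,z}(x)-T_{j,z}(x'),\nabla\psi_j(x)-\nabla\psi_j(x')\rangle>0$ for $x\ne x'$. Its Jacobian determinant is at least $(1-s)^d$, because a product of two positive semidefinite matrices has nonnegative eigenvalues. Consequently,
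\[
\E\Big[\frac{b(T_{j,G}(X))}{p(X)}\Big]\le\iint b(T_{j,z}(x))\,dx\,\gamma(dz)\le\frac1{(1-s)^d}\int b(z)\,dz.
\]
Almost surely $v$ is differentiable at $G+h(X)$. So \cite[Theorem 24.5]{Roc70} gives $T_{j,G}(X)\to(1-s)X+sY_n$ almost surely, and Fatou's lemma concludes the proof.
\end{proof}

\section{The proofs of Theorems \ref{main}, \ref{bounds}, and \ref{formula}}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a $\mu_1$-integrable weight $\varphi$ and put $\mathcal E\coloneqq\int\varphi\,d(\mu_1-\mu_0)$. We may assume that $g\ge0$.

\smallskip
\textit{Step 1: a measure-valued solution.} For $n\ge1$ and $1\le i\le n$ let
\[
I_i\coloneqq\big(\tfrac{i-1}n,\tfrac in\big],\qquad\Delta_i\coloneqq\mu_{i/n}-\mu_{(i-1)/n}.
\]
The parts of the Jordan decomposition of $\Delta_i$ have equal mass and satisfy $\Delta_i^-\lc\Delta_i^+$. Let $\pi_i\in\MT(\Delta_i^-,\Delta_i^+)$ be given by Theorem \ref{key}(1), and set
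\[
\Sigma^n(dt,dx)\coloneqq\sum_{i=1}^nn\,\mathbf 1_{I_i}(t)\,dt\;\Sigma[\pi_i](dx).
\]
By Lemma \ref{taylor}, $\Sigma^n$ solves \eqref{fp} for the piecewise linear interpolation of $(\mu_{i/n})_{0\le i\le n}$, and
\begin{equation}\label{energy}
\frac12\int\nabla^2\varphi:d\Sigma^n=\sum_{i=1}^n\int\Br\,d\pi_i=\mathcal E.
\end{equation}
Hence a subsequence of $(\Sigma^n)$ converges vaguely on $(0,1)\times\Rd$ to a positive semidefinite measure $\Sigma$ with $\frac12\int\nabla^2\varphi:d\Sigma\le\mathcal E$. By weak continuity the interpolations converge to $(\mu_t)$. So $\Sigma$ solves \eqref{fp}.

\smallskip
\textit{Step 2: $\Sigma$ has a Lebesgue density.} Suppose first that $\partial_t\mu_t\ge-g$. Fix $0<\delta<\frac14$ and $L>0$. Let $b$ be a continuous function with $0\le b\le1$, supported in $[2\delta,1-2\delta]\times\BB_L$. Write $b_i(x)$ and $g_i(x)$ for the averages of $b(\cdot,x)$ and $g(\cdot,x)$ over $I_i$. For $n>1/\delta$,
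\begin{equation}\label{split}
\int b\,d\tr\Sigma^n=\sum_i\int\!\!\int_0^12(1-s)|y-x|^2\,b_i(x_s)\,ds\,\pi_i(dx,dy),
\end{equation}
where the sum runs over the indices with $I_i\subseteq[\delta,1-\delta]$. For these indices, \ref{B} and weak continuity give $\Delta_i\ge-\frac1ng_i\,dx$. Thus $\Delta_i^-$ has a density $p_i\le g_i/n$.

Let $R$ be large, $0<\varepsilon<1$, $N>0$, and $Q\coloneqq[\delta,1-\delta]\times\BB_R$. We split the right-hand side of \eqref{split} into three parts.
\begin{itemize}
\item The pairs with $\max(|x|,|y|)\ge R$ contribute at most $\varepsilon_R\mathcal E$, by Lemma \ref{long} and \eqref{energy}. For all other pairs we have $2(1-s)|y-x|^2\le8R^2$.
\item For these other pairs, the range $s>1-\varepsilon$ contributes at most $8R^2\varepsilon\sum_i\int_{\BB_R}p_i\le8R^2\varepsilon\int_Qg$.
\item In the range $s\le1-\varepsilon$ we use
\[
b_i(x_s)\le\frac Nn\,\frac{b_i(x_s)}{p_i(x)}+\Big(1-\frac{N}{np_i(x)}\Big)^+.
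\]
We integrate with respect to $\pi_i$ over $\{x\in\BB_R\}$ and sum over $i$. By \eqref{fw}, the first term gives at most $N\varepsilon^{-d}\iint b\,dx\,dt$. The second gives
\[
\sum_i\int_{\BB_R}\Big(p_i-\frac Nn\Big)^+\le\frac1n\sum_i\int_{\BB_R}(g_i-N)^+\le\int_Q(g-N)^+,
\]
by Jensen's inequality.
\end{itemize}
None of these bounds depends on $n$. In the limit,
\begin{equation}\label{ui}
\int b\,d\tr\Sigma\le\varepsilon_R\mathcal E+8R^2\Big(\varepsilon\int_Qg+\int_Q(g-N)^++N\varepsilon^{-d}\iint b\,dx\,dt\Big).
\end{equation}
If instead $\partial_t\mu_t\le g$, then $\Delta_i^+$ has a density $q_i\le g_i/n$. We obtain \eqref{ui} in the same way, using $q_i(y)$ in place of $p_i(x)$, the ranges $s<\varepsilon$ and $s\ge\varepsilon$, and \eqref{bw}.

Let $Z$ be a compact Lebesgue-null set in the interior of $[2\delta,1-2\delta]\times\BB_L$. In \eqref{ui} we let $b$ decrease to $\mathbf 1_Z$, and then let $N\to\infty$, $\varepsilon\to0$ and $R\to\infty$, in this order. This shows $\tr\Sigma(Z)=0$. As $\delta$ and $L$ are arbitrary, inner regularity implies that $\tr\Sigma$ is absolutely continuous. So is $\Sigma$, being positive semidefinite.

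\smallskip
\textit{Step 3: $\Sigma$ has a density with respect to $\mu_t(dx)\,dt$.} Testing the convex order with the distance from $C_t$ shows that $C_t$ increases with $t$. By Lemma \ref{taylor}, $\Sigma^n$ vanishes on $(0,t-\frac1n)\times(\Rd\setminus C_t)$. Hence $\Sigma$ vanishes on the open set $(0,t)\times(\Rd\setminus C_t)$, for every $t$. Define the Borel function
\[
\tau(x)\coloneqq\inf\{t\in\mathbb Q\cap[0,1]\colon x\in C_t\},\qquad\inf\varnothing\coloneqq1.
\]
Taking the union over rational $t$, we see that $\Sigma$ vanishes on $\{t<\tau(x)\}$. By Step 2 it also vanishes on the graph $\{t=\tau(x)\}$. So $\Sigma$ is carried by $\{t>\tau(x)\}$, and on this set $x\in C_t$. By \ref{A} and Fubini's theorem, a Borel subset of $\{t>\tau(x)\}$ which is null for $\mu_t(dx)\,dt$ is Lebesgue-null, and therefore $\Sigma$-null.

Thus $\Sigma=a\,\mu_t(dx)\,dt$ with a positive semidefinite Borel function $a$. By Lemma \ref{super}, $\sigma\coloneqq a^{1/2}$ is a local volatility.
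\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
We use the volatility just constructed, so that $\tr\Sigma$ has density $|\sigma|^2\rho$. In (i) we may assume that the right-hand side is finite. In both cases, weak continuity shows that $\Delta_i$ has density $f_i\coloneqq\int_{I_i}\partial_t\rho\,dt$, for all $1\le i\le n$. So $\pi_i$ satisfies both \eqref{fw} and \eqref{bw}, with $p=f_i^-$ and $q=f_i^+$. Let $0\le b\in C_c(\Rd)$.

\smallskip
(i) Let $r'$ be the exponent conjugate to $r$. By H\"older's inequality and \eqref{fw},
\[
\int b(x_s)\,d\pi_i\le\big\|b(x_s)p(x)^{-1/r'}\big\|_{L^{r'}(\pi_i)}\big\|p(x)^{1/r'}\big\|_{L^r(\pi_i)}\le(1-s)^{-d/r'}\|b\|_{r'}\|f_i\|_r.
\]
Inequality \eqref{bw} gives the same bound with $s$ in place of $1-s$. We use the first bound for $s\le\frac12$ and the second for $s>\frac12$. Since $|y-x|\le D$,
\[
\int b\,d\tr\Sigma[\pi_i]\le2^{d/r'}D^2\|b\|_{r'}\|f_i\|_r.
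\]
Now let $b$ depend on time as well. H\"older's and Jensen's inequalities in $t$ give
\[
\int b\,d\tr\Sigma^n\le2^{d/r'}D^2\|b\|_{L^{r'}}\|\partial_t\rho\|_{L^r},\qquad0\le b\in C_c((0,1)\times\Rd).
\]
The claim follows by passing to the limit.

\smallskip
(ii) We have $p,q\le\lambda(1+|\cdot|)^{-k}$ with $\lambda\coloneqq\Lambda/n$. Put $u\coloneqq\min(s,1-s)$ and
\[
W\coloneqq\frac{(1-s)^d}{p(x)}+\frac{s^d}{q(y)}.
\]
Then $\lambda W\ge2^{-d}$ and $\lambda W\ge u^d(|y-x|/2)^k$. The geometric mean of these inequalities, with weights $1-\frac2k$ and $\frac2k$, yields $|y-x|^2\le2^{d+2}u^{-2d/k}\lambda W$. By \eqref{fw} and \eqref{bw} we have $\int Wb(x_s)\,d\pi_i\le2\int b\,dz$. Therefore
\[
\int b\,d\tr\Sigma[\pi_i]\le2^{d+3}\lambda\int_0^12(1-s)u^{-2d/k}\,ds\int b\,dz\le2^{d+4}\frac{k}{k-2d}\,\lambda\int b\,dz.
\]
So $\tr\Sigma^n$ has a density bounded by $2^{d+4}\frac k{k-2d}\Lambda$, and the same holds for $\tr\Sigma$.
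\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Write $f_t\coloneqq\partial_t\rho_t$. For $0<s<t<1$ we have $\rho_t-\rho_s=\int_s^tf_u\,du$ as a Bochner integral in $L^1((1+|x|^2)\,dx)$. So, for a.e.\ $t$, both one-sided difference quotients converge to $f_t$ in this space. For such $t$ we get $\int\psi f_t\,dx\ge0$ for all Lipschitz convex $\psi$, that is, $f_t^-\lc f_t^+$. On $\{\rho_t=0\}$ the right quotients are nonnegative and the left ones are nonpositive, so $f_t=0$ a.e.\ on this set.

By Lemma \ref{taylor}, $\Sigma[\pi^t]$ is therefore carried by $C_t$. By Theorem \ref{key}(2), $\pi^t(x_s\in Z)=0$ for every Lebesgue-null Borel set $Z$ and $0<s<1$. Hence $\Sigma[\pi^t]$ has a Lebesgue density $A_t$. By \ref{A}, $A_t=0$ a.e.\ on $\{\rho_t=0\}$.

The density can be chosen jointly Borel in $(t,x)$. Indeed, write the objective in \eqref{primal} as the maximum of $\E\langle G,Y\rangle$, as in the previous section. By compactness, the objective and the value $P$ are upper semicontinuous for the quadratic Wasserstein distance. Thus the map $(\mu,\nu)\mapsto\pi^{\sbm}$ has a Borel graph and is Borel, and so is $t\mapsto\pi^t$.

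By \eqref{tay}, the measure $\Sigma\coloneqq A_t(x)\,dx\,dt=\sigma^2\mu_t(dx)\,dt$ solves \eqref{fp}. With the weight $\varphi(x)=|x|^2$, the same identity gives
\[
\iint\tr A_t\,dx\,dt=\lim_{\delta\downarrow0}\int|x|^2\,d(\mu_{1-\delta}-\mu_\delta)\le\int|x|^2\,d\mu_1<+\infty.
\]
Now Lemma \ref{super} applies. For $d=1$, the function $A_t$ is integrable and $A_t''=2f_t$. This forces $A_t(x)=2\int(y-x)^+f_t(y)\,dy=2\,\partial_tC(t,x)$.
\end{proof}

\section{Examples}

The first example shows that the martingale transport in Theorem \ref{key} has to be selected.

\begin{example}\label{nikodym}
There is a Lebesgue-null Borel set $Z\subseteq\R^2$ such that through almost every $x$ passes a line which, apart from $x$, lies in $Z$. This is a Nikodym set, see \cite{Fal86}. By measurable selection we find unit vectors $e(x)$ with $x+te(x)\in Z$ for a.e.\ $t$. Let $\mu=\gamma$ and $\pi_x\coloneqq\frac12(\delta_{x-e(x)}+\delta_{x+e(x)})$. Then $\pi$ is a martingale transport starting from a Gaussian measure, and its chord measure is nonzero and carried by $Z$. By Theorem \ref{key}, the stretched Brownian motion with the same two marginals has an absolutely continuous chord measure.\hfill$\Diamond$
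\end{example}

The second example proves Theorem \ref{sharp}. We construct it for $d=2$. For $d>2$ one takes the product with a fixed Gaussian measure.

\begin{example}
We denote the points of $\R^2$ by $(u,v)$. On a Cantor set of times, mass will be spread horizontally along the single line $v=F(t)$. In the gaps of the Cantor set, the resulting roughness will be smoothed out by vertical diffusion, which only takes place outside the strip $|u|<\frac12$.

\medskip
\noindent\textit{The clock.} Let $\mathcal J_n$ be the family of dyadic subintervals of $[0,1]$ of length $2^{-n}$, and put $r_n\coloneqq(n+1)^{-2}$, for $n\ge0$. For $J\in\mathcal J_n$ let $m_J$ be the midpoint of $J$ and $\ell_J\coloneqq c\,2^{-n}r_n$, where $c>0$ is such that $\sum_J\ell_J=\frac12$. The midpoints are pairwise distinct. Let $F\colon[0,1]\to[0,1]$ be the continuous generalized inverse of
\[
v\longmapsto\frac v2+\sum_{m_J<v}\ell_J .
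\]
Then $F$ is nondecreasing, onto, and $2$-Lipschitz. The \textit{gaps} $G_J\coloneqq F^{-1}(m_J)$ are disjoint intervals of length $\ell_J$, and all other level sets of $F$ are single points. We put $G\coloneqq\bigcup_JG_J$ and $\tau_J(t)\coloneqq|G_J\cap[0,t]|/\ell_J$.

\medskip
\noindent\textit{The vertical profile.} Let $k$ be a smooth even probability density supported in $[-1,1]$, and let $k_n\coloneqq r_n^{-1}k(\cdot/r_n)$. The function $\beta_n\coloneqq\frac12|\cdot|*(k_n-k_{n+1})$ is supported in $[-r_n,r_n]$, and satisfies $|\beta_n|\le r_n$ and $\beta_n''=k_n-k_{n+1}$. For $J\in\mathcal J_n$ put $b_J\coloneqq\mathbf 1_J*\beta_n$. It is supported in $[-1,2]$, and $|b_J|\le\ell_J/c$. Define the distribution
\begin{equation}\label{eta}
\eta_t\coloneqq\mathbf 1_{[0,F(t)]}+\Big(\sum_J\tau_J(t)\,b_J\Big)'' ,
\end{equation}
where the series converges uniformly. Since $\sum_n(k_n-k_{n+1})=k_0-\delta_0$ in distributions, we can rewrite this as
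\[
\eta_t=\mathbf 1_{[0,F(t)]}*k_0+\sum_{n\ge0}w_n(t)*(k_n-k_{n+1}),\qquad w_n(t)\coloneqq\sum_{J\in\mathcal J_n}\tau_J(t)\mathbf 1_J-\mathbf 1_{[0,F(t)]}.
\]
We have $\tau_J(t)=1$ if $m_J<F(t)$, and $\tau_J(t)=0$ if $m_J>F(t)$. So $w_n(t)$ vanishes a.e.\ outside one interval of $\mathcal J_n$, and $\|w_n(t)\|_1\le2^{-n}$. As the gaps are disjoint, we also have $\|w_n(t)-w_n(s)\|_1\le(2+\frac1{cr_n})|t-s|$. Interpolating between these bounds gives
\[
\big\|(w_n(t)-w_n(s))*(k_n-k_{n+1})\big\|_{C^j}\le c_j\,r_n^{-j-2}\,2^{-n(1-\theta)}\,|t-s|^\theta,\qquad0<\theta<1.
\]
The right-hand side is summable in $n$, and $\eta_0=0$. Hence each $\eta_t$ is a smooth function supported in $[-1,2]$, and $t\mapsto\eta_t$ is $\theta$-H\"older continuous in every $C^j$ norm.

\medskip
\noindent\textit{The peacock.} Choose nonnegative functions $\kappa,\chi,\omega\in C_c^\infty(\R)$ with
\[
\kappa=1\text{ on }[-1,1],\qquad\chi\ge|\kappa''|,\qquad\chi=0\text{ on }[-\tfrac12,\tfrac12],\qquad\omega=1\text{ on }[-1,2].
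\]
Let $\rho_0$ be the standard Gaussian density on $\R^2$, and set
\[
\rho_t(u,v)\coloneqq\rho_0(u,v)+\varepsilon\Big(\kappa''(u)\,\eta_t(v)+\frac{|G\cap[0,t]|}{c}\,\chi(u)\,\omega''(v)\Big).
\]
The perturbation has integral zero, is uniformly bounded, and is supported in a fixed compact set. For small $\varepsilon>0$ we thus obtain strictly positive probability densities satisfying \eqref{holder}. The functions
\[
N_J(u,v)\coloneqq\kappa''(u)\,b_J(v)+\frac{\ell_J}{c}\,\chi(u)\,\omega(v)
\]
are nonnegative and vanish for $|u|\le\frac12$. By \eqref{eta} and integration by parts, every $\psi\in C^2(\R^2)$ of polynomial growth satisfies
\begin{equation}\label{flow}
d\!\int\psi\,d\mu_t=\varepsilon\Big(\int\partial_{uu}\psi(u,F(t))\,\kappa(u)\,du\Big)dF(t)+\varepsilon\sum_J\Big(\iint\partial_{vv}\psi\;N_J\,du\,dv\Big)d\tau_J(t),
\end{equation}
as an identity of measures on $[0,1]$, where $\mu_t$ has density $\rho_t$. Both terms are nonnegative for convex $\psi$, so $(\mu_t)$ is a peacock. The first term is carried by $[0,1]\setminus G$ and the second by $G$.

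\medskip
\noindent\textit{There is no continuous martingale.} Suppose that $M=(U,V)$ is a continuous martingale with marginals $\mu_t$. It has moments of all orders. So, if $\psi$ and its first two derivatives grow at most polynomially, It\^o's formula shows that the left-hand side of \eqref{flow} equals $\frac12\E[\nabla^2\psi(M_t):d\langle M\rangle_t]$.

Taking $\psi=u^2$ and $\psi=v^2$, we see that almost surely $d\langle U\rangle$ is carried by $[0,1]\setminus G$ and $d\langle V\rangle$ by $G$. Hence $\langle U,V\rangle=0$ by the Kunita--Watanabe inequality. Restricting \eqref{flow} to the two sets of times, we obtain, for $s<t$,
\begin{align}
\E\int_s^t\partial_{uu}\psi(M)\,d\langle U\rangle&=2\varepsilon\int_{F(s)}^{F(t)}\!\!\int\partial_{uu}\psi(u,v)\,\kappa(u)\,du\,dv,\label{hor}\\
\E\int_0^1\partial_{vv}\psi(M)\,d\langle V\rangle&=2\varepsilon\sum_J\iint\partial_{vv}\psi\;N_J\,du\,dv.\label{ver}
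\end{align}

Let $\xi\ge0$ be smooth and positive exactly on $(-\frac12,\frac12)$. With $\psi=\xi(u)v^2$, the right-hand side of \eqref{ver} is zero. So $\langle V\rangle$, and hence $V$, is constant on each of the countably many components of the random relatively open set
\[
O\coloneqq\{t\in[0,1]\colon|U_t|<\tfrac12\}.
\]

Next apply \eqref{hor} to $\psi=u^2\zeta(v)$, where $\zeta\ge0$ is smooth, has bounded derivatives, and vanishes exactly on $[F(s),F(t)]$. It follows that $V$ lies in $[F(s),F(t)]$ at $d\langle U\rangle$-a.e.\ time in $[s,t]$. Using all rational $s<t$ and the continuity of $F$, we conclude that almost surely
\[
V_t=F(t)\qquad\text{for $d\langle U\rangle$-a.e.\ }t.
\]

On a component of $O$, the measure $d\langle U\rangle$ is therefore carried by a single level set of $F$. This level set is a point or a gap, and $d\langle U\rangle$ charges neither. Thus $\int_0^1\xi(U)\,d\langle U\rangle=0$ almost surely. But \eqref{hor}, for a function $\psi=\psi(u)$ with $\psi''=\xi$, gives
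\[
\E\int_0^1\xi(U)\,d\langle U\rangle=2\varepsilon\int\xi(u)\,du>0.
\]
This contradiction proves Theorem \ref{sharp}.\hfill$\Diamond$
\end{example}

\end{document}
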